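\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tiso}{\cong_{\mathrm{top}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{context}[theorem]{Context}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We determine which topological groups, Hausdorff or not, are outer automorphism groups of discrete groups. For countable discrete groups, they are exactly the quotients of non-Archimedean Polish groups by countable normal subgroups. For discrete groups of unrestricted size, they are exactly the non-Archimedean groups, with no completeness assumption. In both cases the discrete group can be chosen simple, and in the countable case it can be produced in a Borel way. This extends a theorem of Paolini and Rabideau, who treated Hausdorff outer automorphism groups of countable groups. The construction alternates right-angled Coxeter groups with HNN extensions.
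\end{abstract}

\title[Non-Archimedean groups and simple groups]{Realizing all non-Archimedean groups as outer automorphism groups of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A topological group is \emph{non-Archimedean} if its open subgroups form a neighborhood basis of the identity. We do not require topological groups to be Hausdorff. For a discrete group $D$, we give $\Aut(D)$ the topology of pointwise convergence and $\Out(D)=\Aut(D)/\Inn(D)$ the quotient topology. Both groups are non-Archimedean, and one may ask which non-Archimedean groups have the form $\Out(D)$.

Paolini and Rabideau \cite[Theorem~1.1]{PR} proved that the \emph{Hausdorff} groups $\Out(D)$ with $D$ \emph{countable} are the non-Archimedean Polish groups. We remove both restrictions, and we show that simple groups suffice. We write $\tiso$ for topological isomorphism and $w(G)$ for the weight of $G$.

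\begin{theorem}\label{thm:countable}
For a topological group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G\tiso\Out(D)$ for a countable group $D$.
\item $G\tiso\Out(S)$ for a countable simple group $S$.
\item $G\tiso P/K$, where $P$ is a non-Archimedean Polish group and $K$ is a countable, not necessarily closed, normal subgroup of $P$.
\end{enumerate}
\end{theorem}

For instance, the indiscrete group $\mathbb Z_p/\mathbb Z$ is the outer automorphism group of a countable simple group. Forgetting the topology, the theorem also says which abstract groups are outer automorphism groups of countable groups. For uncountable $D$, no obstruction remains apart from the obvious one.

\begin{theorem}\label{thm:all}
For a topological group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G\tiso\Out(D)$ for some group $D$.
\item $G\tiso\Out(S)$ for a simple group $S$ with $|S|\leq |G|+w(G)+\aleph_1$.
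\item $G$ is non-Archimedean.
\end{enumerate}
\end{theorem}

Here $\aleph_1$ cannot be lowered to $\aleph_0$: the group $\mathbb Z$ with the $p$-adic topology is Hausdorff and not Polish, so it is not $\Out(D)$ for any countable $D$.

Both theorems come from a more precise result. We call a topological group \emph{complete} if it is Hausdorff and complete in its two-sided uniformity.

\begin{definition}
Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-pair} $(P,K)$ consists of a complete non-Archimedean group $P$ with $w(P)\leq\kappa$ and a normal subgroup $K$ with $|K|\leq\kappa$, such that each element of $K$ has an open centralizer in $P$.
\end{definition}

\begin{theorem}\label{thm:stronger}
Let $(P,K)$ be a $\kappa$-pair and $H$ a group with $|H|\leq\kappa$. There are a simple group $S\geq H$ with $|S|\leq\kappa$ and a topological isomorphism of $P$ onto an open subgroup of $\Aut(S)$, under which
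\[
P\cap\Inn(S)=K\qquad\text{and}\qquad \Aut(S)=\Inn(S)\,P .
\]
In particular, $\Out(S)\tiso P/K$.
\end{theorem}

If $|D|\leq\kappa$, then $(\Aut(D),\Inn(D))$ is a $\kappa$-pair (Lemma~\ref{lem:pairs}). So the classification is exact in every infinite cardinality.

\begin{corollary}\label{cor:kappa}
The groups $\Out(D)$ with $|D|\leq\kappa$ are, up to topological isomorphism, exactly the quotients $P/K$ of $\kappa$-pairs. Every infinite group $D$ embeds in a simple group $S$ with $|S|=|D|$ and $\Out(S)\tiso\Out(D)$.
\end{corollary}

When $K=1$, Theorem~\ref{thm:stronger} gives $\Aut(S)=\Inn(S)\rtimes P$ with $\Inn(S)$ discrete. For Polish $P$ the construction is Borel (Theorem~\ref{thm:borel}). Thus the Borel realization of \cite[Theorem~6.5]{PR}, and the resulting reduction \cite[Corollary~1.2]{PR}, can be carried out with simple groups.

The algebraic realization problem has a longer history. Matumoto \cite{Mat} showed that every abstract group is some $\Out(D)$, and Droste, Giraudet and G\"obel \cite{DGG} showed that $D$ can be simple. Every countable group is the outer automorphism group of a finitely generated group \cite{BW}, and even of a finitely generated simple group \cite{Obr,Min}. Bruce and Takeishi \cite{BT} recently obtained such simple groups as topological full groups. A finitely generated group has a countable discrete outer automorphism group, so these last results do not reach the uncountable or non-discrete groups considered here. Quotients of Polish groups by countable normal subgroups were studied by Frisch and Shinko \cite{FS}, with $\Out(D)$ as the motivating example. Theorem~\ref{thm:countable} says that this example exhausts the non-Archimedean case.

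As in \cite{PR}, we encode a topological group in a graph and pass to its right-angled Coxeter group $W$. Two difficulties then arise. The first is that $K$ must act by inner automorphisms, so we have to work with groups containing $W\rtimes K$. An automorphism of such a group has no obvious reason to preserve $W$, because $K$ may be an arbitrary group. We recognize the reflections of $W$ by their centralizers and by the absence of square roots. The second is that the usual HNN construction of simple groups \cite{HNN} can introduce new automorphisms, and must here be compatible with a continuous action of $P$. We make each stable letter commute with an open subgroup of $P$, and we follow each round of HNN extensions with a new Coxeter group that rigidifies everything built so far. The use of torsion to control automorphisms of an overgroup goes back at least to Miller and Schupp \cite{MS}.

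Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:quot} writes every non-Archimedean group as the quotient of a pair. Section~\ref{sec:rigid} treats the Coxeter groups that we use, and Section~\ref{sec:steps} describes the two steps of the construction. In Section~\ref{sec:aut} we iterate them and compute the automorphism group of the limit. Section~\ref{sec:main} proves the theorems above.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $\ad(g)$ for conjugation $x\mapsto gxg^{-1}$, $C_E(A)$ for the centralizer of $A$ in $E$, and $Z(E)$ for the center of $E$. If $E$ acts on a set, $E_x$ is the stabilizer of a point $x$ and $E_{(A)}$ is the pointwise stabilizer of a subset $A$.
\end{notation}

\begin{fact}[see \cite{RD}]\label{fact:complete}
Discrete groups, Polish groups and the groups $\Sym(\Omega)$ are complete. Products and closed subgroups of complete groups are complete. A complete subgroup of a Hausdorff topological group is closed.
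\end{fact}

\begin{lemma}\label{lem:pairs}
\begin{enumerate}[(1)]
\item If $|D|\leq\kappa$, then $(\Aut(D),\Inn(D))$ is a $\kappa$-pair.
\item $(P,K)$ is an $\aleph_0$-pair if and only if $P$ is non-Archimedean Polish and $K$ is a countable normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Aut(D)$ is closed in $\Sym(D)$, which has weight at most $\kappa$. The stabilizer of $d\in D$ centralizes $\ad(d)$.

(2) A complete non-Archimedean group of countable weight acts on the cosets of the members of a countable basis of open subgroups. This embeds it in $\Sym(\omega)$ with closed image, so it is Polish. Conversely, if $P$ is Polish and $K$ is countable and normal, the centralizer of $k\in K$ is closed and has countable index. It is open by the Baire category theorem (cf.\ \cite[Proposition~1]{FS}).
\end{proof}

Let $\Gamma$ be a graph with vertex set $V$. We write $N(v)$ for the set of neighbors of $v$ and put $N^*(v)=N(v)\cup\{v\}$. The right-angled Coxeter group $W=W(\Gamma)$ is generated by $V$, with relations $v^2=1$ for all $v$ and $vw=wv$ for adjacent $v,w$. Its word length is $\ell$, and its \emph{reflections} are the conjugates of vertices. Distinct vertices are not conjugate, as one sees in the abelianization. For $A\subseteq V$, put $W_A=\langle A\rangle$ and let $\rho_A\colon W\to W_A$ be the retraction killing $V\setminus A$.

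\begin{fact}[see {\cite[Chapters~3--5]{Davis}} and {\cite[Fact~3.52]{MPS}}]\label{fact:cox}
The following hold for $\Gamma$ of any cardinality.
\begin{enumerate}[(1)]
\item $W_A$ is the Coxeter group of the subgraph induced on $A$, and $\bigcap_i W_{A_i}=W_{\bigcap_i A_i}$.
\item $C_W(v)=W_{N^*(v)}=\langle v\rangle\times W_{N(v)}$ for $v\in V$.
\item For $w\neq1$, the \emph{descent set} $\{s\in V:\ell(sw)<\ell(w)\}$ is a non-empty clique.
\item If $s,s'\in V$ and both $sw$ and $ws'$ are shorter than $w$, then either $sw=ws'$ or $\ell(sws')=\ell(w)-2$.
\item A reflection $r$ partitions $W$ into the two \emph{half-spaces} $\{w:\ell(rw)>\ell(w)\}$ and $\{w:\ell(rw)<\ell(w)\}$. For $a\in W$ and $\sigma\in\Aut(\Gamma)$, the map $w\mapsto a\sigma(w)$ carries the partition of $r$ to the partition of $a\sigma(r)a^{-1}$.
\item If $t$ is the product of a finite clique $T$ and $r$ is a reflection, then $\ell(rt)<\ell(t)$ if and only if $r\in T$.
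\end{enumerate}
\end{fact}

\begin{fact}[see {\cite[Section~IV.2]{LS}} and \cite{Serre}]\label{fact:hnn}
Let $E^*\geq E$ be the HNN extension of $E$ with a family of stable letters $t_\tau$, where $t_\tau A_\tau t_\tau^{-1}=B_\tau$ for associated subgroups $A_\tau,B_\tau\leq E$.
\begin{enumerate}[(1)]
\item (Britton's lemma.) Suppose that a word in $E$ and the $t_\tau^{\pm1}$ contains a stable letter, and has no subword $t_\tau at_\tau^{-1}$ or $t_\tau^{-1}bt_\tau$ with $a,b$ words in $E$ representing elements of $A_\tau,B_\tau$ respectively. Then it represents an element outside $E$.
\item Every element of finite order in $E^*$ is conjugate into $E$.
\item If $x\in E$, $g\in E^*\setminus E$ and $gxg^{-1}\in E$, then $x$ is conjugate in $E$ into an associated subgroup.
\end{enumerate}
\end{fact}

\section{Every non-Archimedean group is the quotient of a pair}\label{sec:quot}

Quotients of non-metrizable complete groups need not be complete (see \cite{RD}). We need a version of this phenomenon in which the elements of the kernel have open centralizers.

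\begin{proposition}\label{prop:quot}
Let $G$ be non-Archimedean and let $\kappa=|G|+w(G)+\aleph_1$. Then $G\tiso P/K$ for a $\kappa$-pair $(P,K)$.
\end{proposition}

\begin{proof}
Give $\omega_1$ the order topology, and let $P$ be the group of locally constant functions $f\colon\omega_1\to G$ under pointwise multiplication. Every $f\in P$ is eventually constant. Otherwise there are $\xi_0<\xi_1<\cdots$ with $f(\xi_i)\neq f(\xi_{i+1})$, and $f$ is not locally constant at $\sup_i\xi_i$. Since each interval $[0,\xi]$ is compact, $\omega_1$ splits into finitely many intervals on which $f$ is constant. Hence $f$ has finite range, and $|P|\leq\kappa$. Let $\lambda(f)$ be the eventual value of $f$, and let $K$ be the kernel of the homomorphism $\lambda\colon P\to G$.

For $\xi<\omega_1$ and an open subgroup $U\leq G$, put
\[
O(\xi,U)=\{f\in P: f(\eta)=1\text{ for }\eta\leq\xi,\ \text{and } f(\eta)\in U\text{ for all }\eta\}.
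\]
These subgroups form a downward directed family with trivial intersection. If $f\in P$ and $U'=\bigcap_\eta f(\eta)^{-1}Uf(\eta)$, then $U'$ is open because $f$ has finite range, and $fO(\xi,U')f^{-1}\leq O(\xi,U)$. So the family is a neighborhood basis for a Hausdorff non-Archimedean group topology on $P$, and $w(P)\leq\kappa$.

We have $\lambda(O(\xi,U))=U$, since for $u\in U$ the function equal to $1$ on $[0,\xi]$ and to $u$ elsewhere is locally constant. Thus $\lambda$ is a continuous open surjection, and $P/K\tiso G$. An element of $K$ is trivial outside some $[0,\xi]$, so it is centralized by $O(\xi,G)$.

It remains to prove completeness. Let $(f_i)$ be a Cauchy net. For each $\xi$ and $U$, we have $f_i^{-1}f_j\in O(\xi,U)$ for all large $i,j$. So the restrictions of the $f_i$ to $[0,\xi]$ eventually agree, and they define a function $f\colon\omega_1\to G$. The sets $[0,\xi]$ are open, so $f\in P$. Fixing a large $i$ and passing to the limit in $j$ at each point of $\omega_1$, we get $f_i^{-1}f\in O(\xi,U)$. Hence $f_i\to f$.
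\end{proof}

\section{Separating graphs are rigid}\label{sec:rigid}

\begin{definition}
A bipartite graph with infinite parts $I,J$ is \emph{separating} if, for any three distinct vertices $x,y,z$ in the same part, some vertex is adjacent to $x$ and $y$ but not to $z$.
\end{definition}

A separating graph is connected, so its bipartition is unique. Each vertex has at least two neighbors, and distinct vertices have distinct neighborhoods. A clique has at most one vertex in each part.

\begin{lemma}\label{lem:faithful}
An automorphism $\sigma$ of a separating graph which fixes some $N^*(v)$ pointwise is the identity.
\end{lemma}

\begin{proof}
Say $v\in I$. Then $\sigma$ preserves $I$. If $w\in I$ and $\sigma(w)\neq w$, choose $f$ adjacent to $v$ and $w$ but not to $\sigma(w)$. This contradicts $\sigma(f)=f$. So $\sigma$ fixes $I$ pointwise, and the vertices of $J$ are determined by their neighborhoods.
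\end{proof}

Separating graphs are triangle-free and star-connected, so the next proposition is close to the rigidity results of Hyttinen and Paolini \cite[Theorem~2.19]{HP} and of \cite[Theorem~1.4]{PR}. In our special case there is a short direct proof.

\begin{proposition}\label{prop:rigid}
Let $\Gamma,\Gamma'$ be separating, and let $\varphi\colon W(\Gamma)\to W(\Gamma')$ be an isomorphism mapping the set of reflections onto the set of reflections. Then $\varphi=\ad(a)\circ\sigma$ for some $a\in W(\Gamma')$ and some graph isomorphism $\sigma\colon\Gamma\to\Gamma'$.
\end{proposition}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(\dagger)$] If $v\neq f$ are vertices and a conjugate $x$ of $f$ commutes with $v$, then $f\in N(v)$ and $x=hfh^{-1}$ for some $h\in W_{N(v)}$.
\end{itemize}
Indeed, $x\in W_{N^*(v)}$, and we apply $\rho_{N^*(v)}$ to an expression of $x$ as a conjugate of $f$.

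Vertices correspond to conjugacy classes of reflections. By $(\dagger)$, two distinct vertices are adjacent exactly when their classes contain commuting elements. So $\varphi$ induces a graph isomorphism $\sigma$. We may therefore assume that $\Gamma'=\Gamma$ and that $\varphi$ sends each vertex to a conjugate of itself, and we must show that $\varphi$ is inner. Such a $\varphi$ preserves $\ker\rho_I$, which is the normal closure of $J$. Hence it induces an automorphism $\varphi_I=\rho_I\circ\varphi$ of $W_I$, a free product of groups of order $2$. Define $\varphi_J$ in the same way. Composing $\varphi$ with $\ad(a)$ composes $\varphi_I$ with $\ad(\rho_I(a))$.

\smallskip\noindent\emph{Claim.} $\varphi_I$ and $\varphi_J$ are inner.

\smallskip\noindent
By symmetry, consider $\varphi_I$. We first show that it agrees with an inner automorphism on any pair $\{v,w\}\subseteq I$. We may assume that $\varphi(v)=v$. Let $f$ be a common neighbor of $v$ and $w$. By $(\dagger)$, $\varphi(f)=hfh^{-1}$ with $h\in W_J$. Since $\varphi(w)$ commutes with $\varphi(f)$, it lies in $hW_{N^*(f)}h^{-1}$, and so $\varphi_I(w)\in W_{N(f)}$. As $\Gamma$ is separating, the intersection of these sets $N(f)$ is $\{v,w\}$. Hence $\varphi_I(w)\in W_{\{v,w\}}$. The same holds for $\varphi^{-1}$. Thus $\varphi_I$ restricts to an automorphism of the infinite dihedral group $W_{\{v,w\}}$ fixing $v$. It follows that $\varphi_I(w)\in\{w,vwv\}$, as required.

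We may now assume that $\varphi_I$ fixes two distinct vertices $v,w\in I$. Their centralizers in $W_I$ are $\langle v\rangle$ and $\langle w\rangle$. For any other $x\in I$, the previous paragraph gives $\varphi_I(x)\in\{x,vxv\}\cap\{x,wxw\}=\{x\}$. This proves the claim.

\smallskip
Choose adjacent vertices $v\in I$ and $e\in J$. Using $(\dagger)$, we may assume that $\varphi$ fixes both. By the claim, $\varphi_I\in\{\mathrm{id},\ad(v)\}$ and $\varphi_J\in\{\mathrm{id},\ad(e)\}$. After composing $\varphi$ with $\ad(v)$ and $\ad(e)$ as needed, both $\varphi_I$ and $\varphi_J$ are the identity, and $\varphi$ still fixes $v$. If $\varphi$ fixes $x\in I$ and $f\in N(x)$, then $\varphi(f)\in W_J$ by $(\dagger)$, so $\varphi(f)=\varphi_J(f)=f$. The same holds with $I$ and $J$ exchanged. Since $\Gamma$ is connected, $\varphi$ is the identity.
\end{proof}

\section{Two ways to enlarge a pair}\label{sec:steps}

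\begin{context}\label{context}
In this section and the next, $(P,K)$ is a $\kappa$-pair. We fix a neighborhood basis $\mathcal U$ of the identity of $P$ consisting of at most $\kappa$ open subgroups. Note that $[P:U]\leq\kappa$ for $U\in\mathcal U$.
\end{context}

\begin{definition}
An \emph{envelope} is a pair $(E,D)$, where $E$ is a group containing $P$ and $D$ is a normal subgroup of $E$, such that
\[
E=DP,\qquad D\cap P=K,\qquad |D|\leq\kappa,
\]
and every element of $D$ is centralized by an open subgroup of $P$.
\end{definition}

We topologize $E$ by taking $\mathcal U$ as a neighborhood basis of the identity. This gives a group topology: for $g=dp$ with $d\in D$ and $p\in P$, conjugation by $g$ maps the open subgroup $p^{-1}(U\cap C_P(d))p$ into $U$. The group $P$ is open in $E$, and $[E:U]\leq\kappa$ for $U\in\mathcal U$. The pair $(P,K)$ is itself an envelope, and so is the union of an increasing sequence of envelopes. If $(E,D)$ and $(E',D')$ are envelopes with $E\leq E'$ and $D\leq D'$, then $D'\cap E=D(D'\cap P)=D$.

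\begin{definition}
An inclusion $P\leq E\leq E'$ is \emph{tame} if the following holds: whenever $x\in E$ is an involution which is not conjugate in $E$ into $P$, and $g\in E'$ satisfies $gxg^{-1}\in E$, we have $g\in E$.
\end{definition}

For such an $x$, tameness gives $C_{E'}(x)\leq E$, and shows that $x$ is not conjugate in $E'$ into $P$. Consequently, tameness is transitive. Each term of an increasing sequence of tame inclusions is tame in the union.

\subsection*{The Coxeter step}

We refine the usual representation of a closed permutation group as an automorphism group (cf.\ \cite[Theorem~4.1.4]{Hodges}). It is essential that all vertex stabilizers be conjugate into $P$.

\begin{lemma}\label{lem:graph}
For every envelope $(E,D)$ and $n<\omega$, there is a separating graph $\Gamma(E,n)$ of size at most $\kappa$, with an action of $E$, such that:
\begin{enumerate}[(1)]
\item the action preserves both parts and identifies $E$ with $\Aut(\Gamma(E,n))$;
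\item each vertex stabilizer is conjugate in $E$ to an open subgroup of $P$, and each $U\in\mathcal U$ is a vertex stabilizer;
\item if $\Gamma(E,n)\cong\Gamma(E',m)$, then $n=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $X=\bigsqcup_{U\in\mathcal U}E/U$, and let $x_U$ be the trivial coset in $E/U$. The action on $X$ embeds $E$ topologically in $\Sym(X)$. The image is closed. Indeed, if $\sigma\in\overline E$ and $U\in\mathcal U$, then $g^{-1}\sigma$ fixes $x_U$ for some $g\in E$. Then $g^{-1}\sigma\in\overline U\subseteq\overline P$, and $\overline P=P$ by Fact~\ref{fact:complete}.

We claim that a permutation $\sigma$ of $X$ preserving each $E$-orbit on $X^2$ lies in $E$. Given a finite $F\subseteq X$, choose $U\in\mathcal U$ fixing $F$ pointwise, and $g\in E$ with $\sigma x_U=gx_U$. For $x\in F$ there is $g'\in E$ with $(\sigma x_U,\sigma x)=(g'x_U,g'x)$. Then $g^{-1}g'\in U$, so $\sigma x=gx$. Hence $\sigma\in\overline E=E$.

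\smallskip\noindent\emph{Step 2.} Well-order the $E$-orbits on $X^2$. On $Y=X\sqcup X^2$ define three binary relations. The relations $L_1$ and $L_2$ are the graphs of the two projections $X^2\to X$. The relation $L_3$ consists of the pairs $(y,y')$ of elements of $X^2$ such that the orbit of $y$ strictly precedes that of $y'$. An automorphism of $(Y,L_1,L_2,L_3)$ is induced by a permutation of $X$. It preserves each orbit on $X^2$, because well-orders are rigid. By Step~1, the automorphism group of this structure is $E$.

\smallskip\noindent\emph{Step 3.} Give the points of $Y$ the color $0$. For each $i$ and each $(y,y')\in L_i$, join $y$ to $y'$ by a path with three new interior vertices, colored $(i,1),(i,2),(i,3)$ in this order. The resulting graph $\Delta_0$ is bipartite, with the colors $0$ and $(i,2)$ forming one part. Its group of color-preserving automorphisms is $E$. Each vertex stabilizer is the intersection of a non-empty finite family of stabilizers of points of $X$, so (2) holds for $\Delta_0$.

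\smallskip\noindent\emph{Step 4.} Fix, independently of $E$, pairwise disjoint infinite sets $A_{n,c}\subseteq\{4,5,\dots\}$, indexed by $n<\omega$ and the colors $c$. Let $\Theta_{n,c}$ be a rooted tree whose root has $\aleph_0$ children and whose other vertices have pairwise distinct degrees, all in $A_{n,c}$. Such a tree is built level by level. To each vertex of $\Delta_0$ of color $c$, attach a copy of $\Theta_{n,c}$ at its root. Call the resulting uncolored graph $\Delta$, and extend the bipartition and the action of $E$ to it.

The vertices of $\Delta_0$ are those of infinite degree in $\Delta$. The degree of any other vertex determines $n$, the color of its root, and its position in its tree. Hence $\Aut(\Delta)=E$, and $n$ is determined by the isomorphism type of $\Delta$. A vertex in an attached tree has the same stabilizer as its root.

\smallskip\noindent\emph{Step 5.} Let $\Gamma(E,n)$ be the bipartite complement of $\Delta$: two vertices in opposite parts are adjacent exactly when they are not adjacent in $\Delta$. Let $x,y,z$ be distinct vertices in one part. The vertex $z$ has at least three children in its tree, and each of $x,y$ is $\Delta$-adjacent to at most one of them. So some child of $z$ is adjacent in $\Gamma(E,n)$ to $x$ and $y$ but not to $z$. Thus $\Gamma(E,n)$ is separating. Its bipartition is unique, so it determines $\Delta$, and (1)--(3) follow.
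\end{proof}

\begin{notation}\label{not:plus}
Given $(E,D)$ and $n$, let $W=W(\Gamma(E,n))$, and put
\[
E^+=W\rtimes E,\qquad D^+=W\rtimes D.
\]
Since vertex stabilizers are open, $(E^+,D^+)$ is an envelope. Let $\varepsilon\colon E^+\to(\mathbb Z/2)^2$ be the homomorphism which kills $E$ and sends $I$ to $(1,0)$ and $J$ to $(0,1)$. A \emph{standard involution} is an element $tu\in E^+$, where $t$ is the product of a non-empty clique $T$, and $u\in E_{(T)}$ satisfies $u^2=1$. Note that $\varepsilon(tu)\neq0$.
\end{notation}

Item (2) below is the right-angled case of the familiar length reduction for twisted involutions in Coxeter groups (cf.\ \cite{RS}).

\begin{lemma}\label{lem:cox}
\begin{enumerate}[(1)]
\item The inclusion $E\leq E^+$ is tame.
\item Every involution of $E^+$ is conjugate to an element of $E$ or to a standard involution.
\item If $y=tu$ is a standard involution with clique $T$, then $C_{E^+}(y)$ centralizes $T$.
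\item For every vertex $v$, we have $C_{E^+}(N^*(v))=\langle v\rangle$. In particular, $C_{E^+}(W)=1$.
\item For every $U\in\mathcal U$, there is a finite set $A$ of vertices with $C_{E^+}(A)\leq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in E$, and let $g=ah$ with $a\in W$ and $h\in E$. Put $x'=hxh^{-1}$. Then $gxg^{-1}=a\,x'(a)^{-1}x'$, which lies in $E$ only if $x'(a)=a$. In that case, if $a\neq1$, then $x'$ preserves the descent set of $a$. This is a non-empty clique and $x'$ preserves the parts, so $x'$ fixes a vertex. By Lemma~\ref{lem:graph}(2), $x$ is conjugate in $E$ into $P$.

(2) Write the involution as $wu$, with $w\in W$ and $u\in E$. Then $u^2=1$ and $u(w)=w^{-1}$. After conjugating, assume that $\ell(w)$ is minimal in the conjugacy class. Suppose $w\neq1$, let $T$ be its descent set, and let $s\in T$. We have
\[
\ell(w\,u(s))=\ell(u(s)w^{-1})=\ell(u(sw))=\ell(sw)<\ell(w).
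\]
Since $s(wu)s=(s\,w\,u(s))\,u$, minimality and Fact~\ref{fact:cox}(4) give $sw=w\,u(s)$. So $s$ is conjugate in $W$ to $u(s)$. Hence $u(s)=s$, and $w$ commutes with $s$. If $T=\{s,s'\}$ has two elements, then $w\in W_{N^*(s)\cap N^*(s')}=W_T$, and so $w=ss'$. If $T=\{s\}$, then $w=sw'$ with $w'\in W_{N(s)}$. Every descent of $w'$ would be a second descent of $w$, so $w=s$.

(3) Let $E^+$ act on the set $W$ by $(ah)\cdot w=a\,h(w)$. We claim that $y$ interchanges the two half-spaces of a reflection $r$ if and only if $r\in T$. If it interchanges them, then $1$ and $y\cdot1=t$ lie in different half-spaces, so $r\in T$ by Fact~\ref{fact:cox}(6). If $r\in T$, then $y$ commutes with $r$, so it preserves the partition of $r$. It sends $1$ to $t$, which lies in the other half-space. This proves the claim. By Fact~\ref{fact:cox}(5), every element of $C_{E^+}(y)$ therefore permutes $T$ by conjugation. Since $\varepsilon$ is injective on $T$, the permutation is trivial.

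(4), (5) If $ah$ centralizes a vertex $v$, then $h(v)$ is conjugate to $v$ in $W$. So $h(v)=v$ and $a\in W_{N^*(v)}$. For a non-empty set $A$ of vertices, this gives
\[
C_{E^+}(A)=W_{A^\perp}\rtimes E_{(A)},\qquad\text{where } A^\perp=\bigcap_{v\in A}N^*(v).
\]
If $A=N^*(v)$, then $A^\perp=\{v\}$ because $v$ has two neighbors, and $E_{(A)}=1$ by Lemma~\ref{lem:faithful}. This proves (4). For (5), let $A$ consist of two vertices from each part, one of the four having stabilizer $U$. Then $A^\perp=\emptyset$ and $E_{(A)}\leq U$.
\end{proof}

\subsection*{The HNN step}

Call an element of an envelope \emph{wandering} if none of its positive powers lies in $P$.

\begin{lemma}\label{lem:hnn}
Every envelope $(E,D)$ is contained in an envelope $(E^*,D^*)$ such that:
\begin{enumerate}[(1)]
\item $E\leq E^*$ is tame, and every involution of $E^*$ is conjugate into $E$;
\item any two wandering elements of $D$ are conjugate in $D^*$, and so are any two involutions of $K$;
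\item for every $d\in D\setminus\{1\}$, there is $t\in D^*$ such that $t$, $dt$ and $dtd^{-1}t^{-1}$ are wandering.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all triples $\tau=(a,b,U)$, where $a,b\in D$ are centralized by $U\in\mathcal U$ and one of the following holds:
\begin{itemize}
\item $a=b=1$;
\item $a$ and $b$ are wandering;
\item $a$ and $b$ are involutions in $K\setminus U$.
\end{itemize}
There are at most $\kappa$ such triples. In each case $\langle a,U\rangle=\langle a\rangle\times U$ and $\langle b,U\rangle=\langle b\rangle\times U$, and $a,b$ have the same order. So we can form the HNN extension
\[
E^*=\langle E,\ t_\tau\mid t_\tau at_\tau^{-1}=b,\ \ t_\tau ut_\tau^{-1}=u\ \ (\tau=(a,b,U),\ u\in U)\rangle .
\]
The quotient map $E\to E/D$ extends to $E^*$ by killing the stable letters. Let $D^*$ be its kernel. Then $D^*\cap P=K$ and $E^*=D^*P$.

Let $D'\leq D^*$ be generated by $D$ and the $P$-conjugates of the stable letters. It is normalized by $P$, so $D'P=E^*$ and $D^*=D'(D^*\cap P)=D'$. Each $t_\tau$ is centralized by an open subgroup of $P$. Hence it has at most $\kappa$ conjugates under $P$, and each of these is also centralized by an open subgroup. Thus $(E^*,D^*)$ is an envelope.

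Every involution in an associated subgroup lies in $P$. So (1) follows from Fact~\ref{fact:hnn}(2),(3). For (2), any two such elements occur in a triple once $U$ is small enough. For (3), choose $U\in\mathcal U$ centralizing $d$ with $d\notin U$, and let $t=t_{(1,1,U)}$. By Britton's lemma, no positive power of $t$, $dt$ or $dtd^{-1}t^{-1}$ lies in $E$.
\end{proof}

\section{The automorphisms of the limit group}\label{sec:aut}

We keep Context~\ref{context}, and we assume in this section that \emph{$K$ contains an element of order $4$}.

\begin{notation}
Let $(E_0,D_0)=(P,K)$. Given $(E_n,D_n)$, let $\Gamma_n=\Gamma(E_n,n)$, with vertex set $V_n$. Let $W_n=W(\Gamma_n)$, and let $R_n$ be its set of reflections. Form $(E_n^+,D_n^+)$ as in Notation~\ref{not:plus}, and obtain $(E_{n+1},D_{n+1})$ from $(E_n^+,D_n^+)$ by Lemma~\ref{lem:hnn}. Put
\[
\Pi=\bigcup_nE_n,\qquad S=\bigcup_nD_n .
\]
\end{notation}

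Then $(\Pi,S)$ is an envelope, and each $E_n$ and $E_n^+$ is tame in $\Pi$. A standard involution $y\in E_n^+$ has $\varepsilon(y)\neq0$, so it is not conjugate in $E_n^+$ into $P$. Therefore
\begin{equation}\label{eq:cent}
C_\Pi(y)\leq E_n^+\quad\text{for every standard involution }y\in E_n^+ .
\end{equation}
This applies in particular to the vertices of $\Gamma_n$. By Lemma~\ref{lem:cox}(4), it follows that
\begin{equation}\label{eq:trivial}
C_\Pi(W_n)=1 .
\end{equation}

\begin{proposition}\label{prop:simple}
The group $S$ is simple.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hnn}(3), every non-trivial normal subgroup of $S$ contains a wandering element $dtd^{-1}t^{-1}$. By Lemma~\ref{lem:hnn}(2), it then contains all wandering elements of $S$. These generate $S$, since every $d\neq1$ has the form $(dt)t^{-1}$ with $dt$ and $t$ wandering.
\end{proof}

We next recover the Coxeter groups $W_n$, up to conjugacy in $\Pi$, from the abstract group $S$.

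\begin{definition}
Let $M$ be the set of involutions $x\in S$ such that $x$ is not a square in $S$ and $Z(C_S(x))=\langle x\rangle$. We make $M$ a graph by joining distinct commuting elements.
\end{definition}

The graph $M$ is invariant under $\Aut(S)$, and hence under conjugation by $\Pi$.

\begin{lemma}\label{lem:marked}
No element of $M$ is conjugate in $\Pi$ into $P$. A standard involution of $E_n^+$ lies in $M$ if and only if it is a vertex. Consequently, $M$ is the set of $\Pi$-conjugates of elements of $\bigcup_nV_n$.
\end{lemma}

\begin{proof}
We have $S\cap P=K$. By Lemma~\ref{lem:hnn}(2), every involution of $K$ is conjugate in $S$ to the square of an element of order $4$. This gives the first assertion.

Let $v\in V_n$. A square root of $v$ commutes with $v$, so it would lie in $E_n^+$ by \eqref{eq:cent}. This is impossible, since $\varepsilon(v)\neq0$. The group $C_S(v)$ lies in $E_n^+$ and contains $N^*(v)$, so its center is $\langle v\rangle$ by Lemma~\ref{lem:cox}(4). Thus $v\in M$.

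Conversely, let $y\in M$ be a standard involution with clique $T$. Then $T\subseteq C_S(y)$. By \eqref{eq:cent} and Lemma~\ref{lem:cox}(3), $T\subseteq Z(C_S(y))=\langle y\rangle$. So $y$ is a vertex.

Finally, by induction using Lemmas~\ref{lem:cox}(2) and \ref{lem:hnn}(1), every involution of $\Pi$ is conjugate to an element of $P$ or to a standard involution of some $E_n^+$.
\end{proof}

\begin{lemma}\label{lem:components}
The connected components of $M$ are the sets $gR_ng^{-1}$, for $g\in\Pi$ and $n<\omega$.
\end{lemma}

\begin{proof}
These sets cover $M$ by Lemma~\ref{lem:marked}, so it suffices to show that $R_n$ is a component. Each set $wV_nw^{-1}$ with $w\in W_n$ is connected. For $s\in V_n$, the sets $wV_nw^{-1}$ and $(ws)V_n(ws)^{-1}$ share the element $wsw^{-1}$. By induction on $\ell(w)$, $R_n$ is connected.

Now let $x\in M$ commute with an element of $R_n$. We show that $x\in R_n$. By \eqref{eq:cent}, $x\in E_n^+$. The set $R_n$ is invariant under $E_n^+$, so by Lemma~\ref{lem:cox}(2) we may assume that $x\in E_n$ or that $x$ is standard. Suppose that $x\in E_n$. Since $x$ is not conjugate into $P$, tameness gives $C_\Pi(x)\leq E_n$. But $C_\Pi(x)$ meets $R_n$, which is disjoint from $E_n$. So $x$ is standard, and it is a vertex by Lemma~\ref{lem:marked}.
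\end{proof}

\begin{theorem}\label{thm:aut}
Conjugation is an isomorphism of topological groups $\Pi\to\Aut(S)$.
\end{theorem}

\begin{proof}
The homomorphism is injective by \eqref{eq:trivial}. It is continuous because every element of $S$ has an open centralizer. By \eqref{eq:cent} and Lemma~\ref{lem:cox}(5), every $U\in\mathcal U$ contains $C_\Pi(A)$ for a finite set $A\subseteq V_0\subseteq S$. So the homomorphism is a topological embedding, and it remains to prove surjectivity.

Let $\alpha\in\Aut(S)$ and $n\geq1$. By Lemma~\ref{lem:components}, $\alpha(R_n)=gR_mg^{-1}$ for some $g\in\Pi$ and $m<\omega$. Then $\ad(g^{-1})\circ\alpha$ restricts to an isomorphism $W_n\to W_m$ mapping $R_n$ onto $R_m$. By Proposition~\ref{prop:rigid}, this is a graph isomorphism $\Gamma_n\to\Gamma_m$ followed by an inner automorphism of $W_m$. By Lemma~\ref{lem:graph}, $m=n$ and the graph isomorphism is induced by an element of $E_n$. Hence there is $g_n\in\Pi$ such that $\beta=\ad(g_n^{-1})\circ\alpha$ fixes $W_n$ pointwise.

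The group $D_n$ normalizes $W_n$. So for $d\in D_n$ and $w\in W_n$,
\[
\beta(d)\,w\,\beta(d)^{-1}=\beta(dwd^{-1})=dwd^{-1}.
\]
By \eqref{eq:trivial}, $\beta(d)=d$. Thus $\alpha$ agrees with $\ad(g_n)$ on $D_n$. Since $W_0\leq D_1\leq D_n$, the element $g_1^{-1}g_n$ centralizes $W_0$, and so $g_n=g_1$. This holds for all $n\geq1$, so $\alpha=\ad(g_1)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:stronger}]
Give $H\times\mathbb Z/4$ the discrete topology, and apply Section~\ref{sec:aut} to the $\kappa$-pair
\[
(P',K')=(P\times H\times\mathbb Z/4,\ K\times H\times\mathbb Z/4).
\]
We obtain an envelope $(\Pi,S)$ of $(P',K')$. The group $S$ is simple by Proposition~\ref{prop:simple}, contains $H$, and has size at most $\kappa$. Theorem~\ref{thm:aut} identifies $(\Pi,S)$ with $(\Aut(S),\Inn(S))$. The group $P$ is open in $P'$, and hence in $\Pi$. Moreover, $S\cap P=K'\cap P=K$ and $SP=SK'P=SP'=\Pi$. So $P\to\Out(S)$ is a continuous open surjection with kernel $K$.
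\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:countable} and \ref{thm:all} and of Corollary~\ref{cor:kappa}]
Corollary~\ref{cor:kappa} follows from Lemma~\ref{lem:pairs}(1) and Theorem~\ref{thm:stronger}, taking $H=D$ for the second assertion.

In both theorems, (2) trivially implies (1). In Theorem~\ref{thm:countable}, Lemma~\ref{lem:pairs} shows that (1) implies (3). Together with Theorem~\ref{thm:stronger} for $\kappa=\aleph_0$, it also shows that (3) implies (2). In Theorem~\ref{thm:all}, (1) implies (3) because quotients of non-Archimedean groups are non-Archimedean. Finally, (3) implies (2) by Proposition~\ref{prop:quot} and Theorem~\ref{thm:stronger}.
\end{proof}

In the last statement, the closed subgroups of $\Sym(\omega)$ carry the Effros Borel structure, and groups with domain $\omega$ are coded by their multiplication tables.

\begin{theorem}\label{thm:borel}
Let $x$ range over a standard Borel space. Suppose that a closed subgroup $P_x\leq\Sym(\omega)$ and an enumeration of a countable normal subgroup $K_x$ of $P_x$ depend on $x$ in a Borel way. Then there is a Borel map $x\mapsto S_x$ to the groups with domain $\omega$ such that $S_x$ satisfies Theorem~\ref{thm:stronger} for $(P_x,K_x)$ and $H=1$.
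\end{theorem}

\begin{proof}
We omit the subscript $x$. Replace $(P,K)$ by $(P\times\mathbb Z/4,K\times\mathbb Z/4)$, acting on $\omega\sqcup\mathbb Z/4$, and identify this set with $\omega$. Let $\mathcal U$ be the sequence of pointwise stabilizers $U_i$ of $\{0,\dots,i\}$ in $P$; repetitions do no harm. By the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Kechris}, we can choose, in a Borel way, an enumerated countable dense subgroup $Q\leq P$ containing $K$.

For an envelope $(E,D)$, the group $E^\circ=DQ$ is countable and dense in $E$, and $E^\circ\cap P=Q$. We code $(E,D)$ by the enumerated group $E^\circ$ together with its subgroups $D$, $Q$ and $U_i\cap Q$. It suffices to check that each of our two steps is a Borel operation on codes.

Consider first the Coxeter step. By density, $E/U_i=E^\circ/(U_i\cap Q)$, and $E$ and $E^\circ$ have the same orbits on $X^2$. Order these orbits by their first appearance in an enumeration of $X^2$. Then $\Gamma(E,n)$ and the action of $E^\circ$ on it are Borel functions of the code. So is $(E^+)^\circ=W\rtimes E^\circ$, with its distinguished subgroups.

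Now consider the HNN step. An element of $D$ is centralized by $U_i$ if and only if it is centralized by $U_i\cap Q$. It is wandering if and only if none of its positive powers lies in $Q$. So the set of triples $\tau$ is Borel in the code. The $P$-conjugates of a stable letter are its $Q$-conjugates, so $(E^*)^\circ$ is generated by $E^\circ$ and the stable letters. By Britton's lemma, equality of two words in these generators reduces to testing whether elements $g\in E^\circ$ lie in associated subgroups $\langle a\rangle\times U_i$. This holds exactly when $a^{-k}g\in U_i\cap Q$ for some $k\in\mathbb Z$, which is a Borel condition. A word lies in $D^*$ exactly when the product of its letters from $E^\circ$ lies in $D$.

Thus the enumerated groups $D_n$ and their inclusions depend on $x$ in a Borel way. Enumerating their union without repetitions gives $S_x$.
\end{proof}

\begin{remark}
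The proof of Proposition~\ref{prop:simple} shows that $S$ is uniformly simple: for every $d\neq1$, each element of $S$ is a product of at most four conjugates of $d^{\pm1}$. On the other hand, $S$ has torsion and is never finitely generated. So for countable discrete $G$, our theorems do not recover the finite generation obtained in \cite{BW,Obr,Min,BT}.
\end{remark}

\end{document}
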